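# A persistence threshold for the Peregrine soliton in near integrable lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Peregrine soliton of the Ablowitz–Ladik (AL) lattice survives in the Salerno model with small non-integrability parameter $\mu$. For every fixed background amplitude $q$ we prove that it does not: no space-time localized solution lies near it. This settles a conjecture of Hoffmann, Charalampidis, Frantzeskakis and Kevrekidis. The conclusion is not uniform in $q$, however. The bond-centered soliton is destroyed if $\mu q^2\le 1-C\mu^{1/3}$, and it persists as an exact rogue wave if $\mu q^2\ge 1+C\mu^{1/3}$. The threshold $\mu q^2=1$ is the point at which the background loses its modulationally stable band.

## I. Introduction

The Peregrine soliton [1] is the standard model of a rogue wave, because it is localized in both space and time on a plane wave. The integrable AL lattice [2] has an explicit solution of this kind [3], along with higher-order and defocusing versions [4]. Lattices that arise in applications, such as the discrete nonlinear Schrödinger (DNLS) equation, are not integrable. The Salerno model [5] joins the two and is the usual setting for asking whether such waves depend on integrability.

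Maluckov et al. [6] found numerically that extreme events are enhanced close to the AL end of this family. Hoffmann et al. [7] then evolved Gaussian data and saw Peregrine-like peaks give way to long-lived breathers under very weak perturbations. They conjectured that the Peregrine soliton, as a solution homoclinic in space-time, disappears as soon as integrability is broken, and they suggested a Melnikov analysis as a route to a proof.

Later evidence has been mixed. Ward et al. [8] continued rogue waves numerically into non-integrable continuum models. Sullivan et al. [9] computed time-periodic Kuznetsov–Ma breathers of the Salerno model and found non-decaying tails. On the rigorous side, Refs. [10, 11] show that small AL and DNLS solutions stay close over finite times, and Ref. [12] constructs lattice solutions on a background whose modulus is periodic in time. None of these results decides whether a solution localized in both variables exists.

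Here we prove the conjecture at every fixed amplitude, and we locate the amplitude at which it stops being true. Non-persistence follows from a Melnikov integral, in the spirit of perturbation theory based on Lax pairs [13] and of the rigidity theorems for the sine-Gordon breather [14, 15]. We obtain that integral from the holonomy of the Lax connection, which requires no pointwise decay or symmetry assumption. Persistence follows from the large-amplitude limit, where the model reduces to a complex Volterra lattice [16].

Section II introduces the model and states the theorems, Section III proves them, and Section IV discusses what remains open.

## II. The model

Write $\nabla u_n=u_{n+1}-u_n$ and $\Delta u_n=u_{n+1}-2u_n+u_{n-1}$. The Salerno model is
$$i\frac{du_n}{dt}=-\tfrac12\Delta u_n-\mu|u_n|^2u_n-\tfrac12(1-\mu)|u_n|^2(u_{n+1}+u_{n-1}),$$
with AL at $\mu=0$ and DNLS at $\mu=1$. Put $u_n=qe^{iq^2t}w_n(\tau)$, $\tau=[1+(1-\mu)q^2]t$ and $\rho=|w|^2$. With a dot for $d/d\tau$,
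$$i\dot w+\tfrac12(1-\alpha+\alpha\rho)\Delta w+\beta(\rho-1)w=0,\qquad \beta=\frac{q^2}{1+(1-\mu)q^2},\quad \alpha=(1-\mu)\beta. \tag{1}$$
Linear waves on $w=1$ obey $\omega^2=(1-\cos k)(1-\cos k-2\beta)$. A stable band therefore exists exactly when $\beta<1$, that is, when $\mu q^2<1$.

With $\Gamma=1-\beta+\beta\rho$, Eq. (1) reads
$$\dot w_n=\tfrac i2[\Gamma_n(w_{n+1}+w_{n-1})-2w_n]-\tfrac{i\mu}2(\Gamma_n-1)\Delta w_n. \tag{2}$$
Without its last term this is the AL equation. Its Peregrine soliton [3, 4] is
$$W_n=1-\frac{4(1+iT)}{F_n},\qquad F_n=1-\beta+4\beta x^2+T^2,\qquad x=n-x_0,\quad T=2\beta\tau, \tag{3}$$
which we also denote by $W_{\beta,x_0}$. For this solution
$$\Gamma_n=\frac{F_{n+1}F_{n-1}}{F_n^2}=1+\frac{8\beta}{F_n}+\frac{16\beta^2(1-4x^2)}{F_n^2}. \tag{4}$$
The site-centered wave considered in Ref. [7] has $x_0=0$. The bond-centered wave, $x_0=\frac12$, is regular for every $\beta>0$ and has peak modulus 3.

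Let $\|\cdot\|_p$ be the norm of $L^p(\mathbb Z\times\mathbb R)$. A **rogue wave** is a nonconstant solution of Eq. (1), defined for all $\tau$, with $\dot w,\ \nabla w,\ \rho-1\in L^2$. The function $W$ satisfies these conditions. The corresponding distance is
$$d(w,W)=|w_0(0)-W_0(0)|+\|\dot w-\dot W\|_2+\|\nabla w-\nabla W\|_2+\big\||w|^2-|W|^2\big\|_2 .$$

**Theorem 1.** *For every $q>0$ there is $\delta>0$ such that, if $0<\mu<\delta$ and $|x_0|\le\frac12$, no rogue wave satisfies $d(w,W_{\beta,x_0})<\delta$.*

Lattice shifts, time shifts and phase rotations extend this to the whole Peregrine family.

**Theorem 2.** *For every $q_0>0$ there are $C_*,\mu_*>0$ such that the following holds for $0<\mu<\mu_*$, $q\ge q_0$ and $W=W_{\beta,1/2}$.*

*(a) If $\mu q^2\le1-C_*\mu^{1/3}$, no rogue wave satisfies $d(w,W)\le\mu^{2/3}$.*

*(b) If $\mu q^2\ge1+C_*\mu^{1/3}$, there is a rogue wave with $d(w,W)\le\mu^{2/3}$. It satisfies $\|w-W\|_\infty\le C_*\mu$, and $w_n(\tau)\to1$ as $|n|+|\tau|\to\infty$.*

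Below, $r=(1+x^2+\tau^2)^{1/2}$, and $c,C$ are positive constants that may change from line to line.

## III. Analytical Results

### A. The AL limit

In Sections A–C we take $0<\beta<1$ and set $b=\sqrt\beta$, $m=\sqrt{1-\beta}$.

On the circle $|z|=1$ the AL Lax pair takes values in the quaternions. We use the units $i,j,ij$, so that $j\phi=\bar\phi j$ for complex $\phi$. We write $\mathrm{Vec}$ for the vector part and $\langle\cdot,\cdot\rangle$ for the Euclidean inner product. Define
$$L_n=mz+bw_nj,\qquad B_n=\tfrac i2\big(b^2w_n\bar w_{n-1}+m^2\,\mathrm{Re}\,z^2-1\big)+\tfrac i2mb\,(zw_n-\bar zw_{n-1})j .$$
For arbitrary $w$, and even for independent $m$ and $b$, multiplication gives
$$B_{n+1}L_n-L_nB_n=\tfrac{ib}2\big[(m^2+b^2\rho_n)(w_{n+1}+w_{n-1})-2w_n\big]j. \tag{5}$$

Note that $|L_n|^2=\Gamma_n$. Put $U_n=L_n/|L_n|$ and $V_n=\mathrm{Vec}\,B_n$. The *frame* of $w$ is the unit quaternion $\Psi_n(\tau)$ determined by
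$$\Psi_0(0)=1,\qquad \dot\Psi_0=V_0\Psi_0,\qquad \Psi_{n+1}=U_n\Psi_n .$$

Write $mz=\gamma+i\xi$, $\mathbf v=\xi i+bj$ and $\sigma=|\mathbf v|$, so that $\sigma^2=\xi^2+\beta=1-\gamma^2$. Define $k\in(0,2\pi)$ and $\omega$ by
$$e^{ik/2}=\gamma+i\sigma,\qquad \omega=2\xi\sigma .$$
As $z$ goes around the circle, $(k,\omega)$ traces the stable band. For $w=1$ the Lax pair consists of the commuting elements $L^0=\gamma+\mathbf v$ and $B^0=-\xi\mathbf v$.

We now find the frame of $W$. Let $\nu=1+iT$, $Y=4\beta(x-\frac12)$, $H=F_n-Y=F_{n-1}+Y$, and
$$D_n=H\mathbf v-\gamma Y-2b\nu j,\qquad |D_n|^2=\sigma^2F_nF_{n-1}.$$
Up to a constant unit factor on the right, the frame is
$$\Psi_n=\frac{D_n}{|D_n|}\exp\Big(\frac{\varphi\,\mathbf v}{2\sigma}\Big),\qquad \varphi=k(x-\tfrac12)-\omega\tau. \tag{6}$$

To verify this, write
$$D_n=F_n\mathbf v-YL^0-2b\nu j,\quad D_{n+1}=F_n\mathbf v-(Y+4\beta)\overline{L^0}-2b\nu j,\quad F_nL_n=F_nL^0-4b\nu j .$$
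Since $\mathbf v\nu j+\nu j\mathbf v=-2b$, we get
$$F_nL_nD_n-F_{n-1}D_{n+1}L^0=8\beta\big[F_n-|\nu|^2+\beta(1-4x^2)\big]=0 .$$
Hence Eq. (6) satisfies $\Psi_{n+1}=U_n\Psi_n$. Because $W$ solves the AL equation, Eq. (5) shows that $\Psi_n^{-1}(\dot\Psi_n-V_n\Psi_n)$ is independent of $n$. It tends to zero as $n\to\infty$, so $\dot\Psi_n=V_n\Psi_n$ for every $n$.

### B. Departing from integrability

For a rogue wave $w$, or for $w=W$, define
$$\phi_n=-\tfrac{ib}2(\Gamma_n-1)\Delta w_n,\qquad K_n=\mathrm{Vec}(\phi_njL_n^{-1}),\qquad \mathcal M[w]=\sum_n\int\Psi_{n+1}^{-1}K_n\Psi_{n+1}\,d\tau .$$
The Cauchy–Schwarz inequality gives $K\in L^1$.

**Lemma 1.** *If $0<\mu q^2<1$, every rogue wave satisfies $|\mathcal M[w]|\le\mu\|K\|_1^2$ for all $|z|=1$.*

*Proof.* Equations (2) and (5) give $\dot L_n-B_{n+1}L_n+L_nB_n=\mu\phi_nj$. Multiplying by $L_n^{-1}$ and taking vector parts,
$$\dot U_nU_n^{-1}-V_{n+1}+U_nV_nU_n^{-1}=\mu K_n .$$
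Thus $\Theta_n=\Psi_n^{-1}(\dot\Psi_n-V_n\Psi_n)$ satisfies
$$\Theta_0=0,\qquad \Theta_{n+1}-\Theta_n=\mu\Psi_{n+1}^{-1}K_n\Psi_{n+1}.$$

Let $\mathcal H_R$ be the transport by $(U,V)$ around the rectangle $|\tau|\le R$, $|n|\le N=\lfloor R\rfloor$. Along the line $n$, the transport from $-R$ to $R$ is $\Psi_n(R)G_n(R)\Psi_n(-R)^{-1}$, where $\dot G_n=-\Theta_nG_n$ and $G_n(-R)=1$. So $\mathcal H_R$ is conjugate to $G_{-N}(R)^{-1}G_N(R)$. Since $|G_n|=1$,
$$\Big|G_n(R)-1+\int_{-R}^R\Theta_n\,d\tau\Big|\le\tfrac12\mu^2\|K\|_1^2 .$$
Subtracting the cases $n=\pm N$ gives
$$\mu|\mathcal M[w]|\le\liminf_{R\to\infty}|\mathcal H_R-1|+\mu^2\|K\|_1^2 .$$

It remains to show that the lower limit is zero. Put $e_n=|\dot w_n|+|\nabla w_n|+|\nabla w_{n-1}|+|\rho_n-1|$. Let $\oint$ denote summation or integration along the four sides. We have $\int_1^\infty(\oint e^2)\,dR<\infty$ and $(\oint e)^2\le CR\oint e^2$. Hence $\oint e\to0$ along some sequence $R\to\infty$.

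Since $|w|-1\in H^1(\mathbb R;\ell^2)$, the modulus tends to 1 at infinity. On the chosen contours we can therefore write $w=|w|e^{i\vartheta}$. The total variation of $\vartheta$ tends to zero, so $\vartheta$ is single valued. After the gauge change by $e^{i\vartheta/2}$, the connection on the contour is
$$e^{-i\vartheta_{n+1}/2}U_ne^{i\vartheta_n/2}=L^0+O(e_n),\qquad e^{-i\vartheta_n/2}V_ne^{i\vartheta_n/2}-\tfrac i2\dot\vartheta_n=B^0+O(e_n).$$
The constant connection $(L^0,B^0)$ has trivial holonomy, and all transports have modulus one. Thus $|\mathcal H_R-1|\le C\oint e\to0$. ∎

### C. The Melnikov integral

**Lemma 2.** *(i) For every $\beta\in(0,1)$ and every $x_0$, there is a $z$ with $|z|=1$ and $\mathcal M[W]\ne0$. (ii) For $x_0=\frac12$ and $z=1$, $\liminf_{\beta\uparrow1}|\mathcal M[W]|/m>0$.*

*Proof. Reduction.* Take $\xi>0$. We may use the frame (6), since this only conjugates $\mathcal M$. For a constant pure quaternion $\mathbf e$, set
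$$S_n=\Psi_n\mathbf e\Psi_n^{-1},\qquad \ell_n(Q)=\langle S_{n+1},QL_n^{-1}\rangle,\qquad h_n=\langle S_n,i\rangle .$$
Then $\langle\mathbf e,\mathcal M\rangle=\sum_n\int\ell_n(\phi_nj)\,d\tau$. The Lax equations give, for any sequence $Q_n$,
$$\ell_n(Q_{n+1}L_n-L_nQ_n)=\nabla\langle S_n,Q_n\rangle,\qquad \ell_n(zB_n-B_{n+1}z)=\partial_\tau\ell_n(z). \tag{7}$$
The AL equation gives
$$\phi_nj=-\dot L_n+\tfrac{ib}2(W_{n+1}+W_{n-1})j+\tfrac12(\Gamma_n-2)(iL_n-L_ni).$$
By Eq. (7), the first term contributes a total difference. The second is $1/(2m)$ times the $m$-derivative of Eq. (5), so it contributes a total difference and a time derivative. Modulo such terms,
$$\ell_n(\phi_nj)\equiv\tfrac12\Gamma_n(h_{n+1}-h_n).$$

From now on we take, for each quantity linear in $\mathbf e$, its value at $\mathbf e=(bi-\xi j)/\sigma$ plus $i$ times its value at $\mathbf e=ij$. Every term above is then $e^{i(kx-\omega\tau)}$ times a rational function, with poles among the zeros of $F_n$ and $F_{n\pm1}$. We evaluate its time integral by residues in the lower half-plane. This agrees with the ordinary integral for integrable terms, annihilates derivatives, and gives exponential decay in $|x|$. The discarded terms therefore contribute zero.

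*Evaluation.* Direct multiplication gives
$$\bar D_niD_n=[(\xi^2-\beta)H^2+(1+\gamma^2)Y^2]\,i+2b[\xi H(H-2)-2\gamma YT]\,j-2b[\gamma Y(H-2)+2\xi HT]\,ij .$$
Consequently
$$\frac{\sigma^3}{b}h_n=e^{i\varphi}\Big[-\sigma^2+\frac{2\gamma Y(\gamma Y+2\xi T+2i\sigma)+2H\big(2\xi^2-i\sigma(\gamma Y+2\xi T)\big)}{H^2-Y^2}\Big]=g_n-g_{n-1},$$
where
$$g_n=e^{i(kx-\omega\tau)}\Big(\frac{i\sigma}2-\frac{\Lambda}{F_n}\Big),\qquad \Lambda=4\beta\gamma x+2\xi T+2i\sigma m^2 .$$
Put $s=\sqrt{m^2+4\beta x^2}$, so that $F=T^2+s^2$, and put $\Omega=\xi\sigma/\beta$, so that $\omega\tau=\Omega T$. By Eq. (4),
$$e^{-i(kx-\omega\tau)}\,\Gamma\Delta g=-2i\sigma^3+\frac{4\sigma^2\Lambda-16i\beta\sigma}{F}+\frac{8\beta E}{F^2}+\frac{32\beta(1-s^2)\Lambda}{F^3},$$
$$E=4\gamma x(3\beta-2\sigma^2)+2i\sigma(2\sigma^2+2s^2-1-3\beta)+2\xi T(1+2\sigma^2+4i\sigma\gamma x).$$
Define
$$P_1=\frac1s,\qquad P_2=\frac{1+\Omega s}{s^3},\qquad P_3=\frac{3+3\Omega s+\Omega^2s^2}{s^5}.$$
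In units of $\pi e^{-\Omega s}$, the integrals of $F^{-1},F^{-2},F^{-3}$ against $e^{-i\Omega T}dT$ are $P_1,\ P_2/2,\ P_3/8$. Those of $TF^{-1},TF^{-2},TF^{-3}$ are $-i,\ -i\Omega P_1/2,\ -i\Omega P_2/8$. Collecting terms gives $|\mathcal M[W]|\ge2\pi|\Sigma|/(b\sigma^3)$, with
$$\Sigma=\sum_xe^{ikx-\Omega s}\Big[\Big(2\gamma x+\frac{i\sigma m^2}\beta\Big)J_1+i\sigma J_2\Big], \tag{8}$$
$$J_1=\sigma^4P_1-2\beta\sigma^2P_2+\beta^2P_3,\qquad J_2=\sigma^2\Omega-2\beta\Omega^2P_1+(\sigma^2-3\beta)P_2 .$$

*Proof of (i).* Regard $\Sigma$ as a function of $\gamma\in(-m,m)$ and continue it along $\gamma=-i\lambda$, $\lambda\ge0$. There $\xi=\sqrt{m^2+\lambda^2}$, $\sigma=\sqrt{1+\lambda^2}$ and $|e^{ikx}|=(\sigma+\lambda)^{-2x}$. We have $\Omega s\ge2\xi\sigma|x|$ and $\log(\sigma+\lambda)\le\lambda<\xi\sigma$. The series is therefore holomorphic near this ray, and it suffices to show that $\Sigma\ne0$ for large $\lambda$.

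As $\lambda\to\infty$, $\Omega\sim\lambda^2/\beta$, and the bracket in Eq. (8) equals
$$i\lambda^5\Big[\frac{(s-1)^2(s+m^2-2\beta x)}{\beta s^3}+o(1)\Big].$$
Since $s>2\beta|x|$, the coefficient vanishes only for $s=1$, that is, for $x=\pm\frac12$. Relative to a site with nonzero coefficient, all sites with larger $|x|$ together contribute $O(e^{-c\lambda^2})$.

If $x_0\notin\mathbb Z+\frac12$, the single site with $|x|<\frac12$ dominates. If $x_0\in\mathbb Z+\frac12$, the sites $x=\pm\frac12$ contribute $2i\gamma\sigma e^{-\Omega}(J_1/\beta+J_2)$. This is zero, because at $s=1$
$$J_2=-J_1/\beta=\sigma^2-3\beta+(2\sigma^2-3\beta)\Omega-2\beta\Omega^2 .$$
The site $x=-\frac32$ then dominates, exceeding the site $x=\frac32$ by a factor of order $\lambda^6$. In both cases $\Sigma\not\equiv0$.

*Proof of (ii).* Let $\xi\downarrow0$ with $\gamma\to m$, and afterwards let $m\to0$. The coefficients of $e^{ikx}$ in Eq. (8) are uniformly bounded, with second differences $O(x^{-2})$, and $k$ stays near $\pi$. Two summations by parts thus allow us to take limits term by term, with sums understood in the Abel sense.

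At $\xi=0$ we have $J_1=\beta^2(s^{-1}-2s^{-3}+3s^{-5})$ and $J_2=-2\beta s^{-3}$, so
$$\frac{\Sigma}{2im}=\sum_{x>0}\Big[2xJ_1\sin kx+\frac mbJ_1\cos kx-\frac{2b^3}{s^3}\,\frac{\cos kx}{m}\Big],\qquad k=\pi-2\arcsin m .$$
For $x=l+\frac12$ and $m\to0$ we have $s\to2l+1$, $\sin kx\to(-1)^l$ and $m^{-1}\cos kx\to(-1)^l(2l+1)$. Dominated convergence applies to the last term because $|m^{-1}\cos kx|\le\pi x$. The limit is
$$\frac12-4\sum_{l\ge0}\frac{(-1)^l}{(2l+1)^2}+3\sum_{l\ge0}\frac{(-1)^l}{(2l+1)^4}<\frac12-\frac{32}9+3<0 .$$
Since $\mathcal M[W]$ is continuous in $z$, this proves (ii). ∎

**Proposition 1.** *Let $0<\beta_0<\beta_1<1$. Let $(\beta,x_0)$ range over $[\beta_0,\beta_1]\times[-\frac12,\frac12]$ or over $[\beta_0,1)\times\{\frac12\}$. There is $c>0$ such that, for $\mu>0$, every rogue wave satisfies*
$$\mu+d(w,W_{\beta,x_0})\ge c\sqrt{1-\beta}.$$

*Proof.* On either parameter set, $F_n\ge cr^2$ on the lattice. Hence $\Gamma[W]\ge c$, $|\Gamma[W]-1|\le Cr^{-2}$ and $|\Delta W|\le Cr^{-3}$. By dominated convergence, $\mathcal M[W]$ is continuous in $(\beta,x_0,z)$. Lemma 2 and compactness give $\max_z|\mathcal M[W]|\ge cm$.

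We may assume that $d=d(w,W)$ is small. The Sobolev inequality in $\tau$ gives
$$|w|\le C,\qquad \big\||w|^2-|W|^2\big\|_\infty\le C\sqrt d,\qquad \sup_\tau\|\nabla(w-W)\|_{\ell^2}\le Cd .$$
In particular $\Gamma[w]\ge c$. Integrating along $n=0$ and then summing in $n$ yields $|w-W|\le Cd\,r^{1/2}$. Transport along the same path yields $|\Psi[w]-\Psi[W]|\le Cd\,r^{3/2}$.

Comparing the three factors $\Gamma-1$, $\Delta w$ and $L^{-1}$ of $K$ gives $\|K[w]-K[W]\|_1\le Cd$. Also $r^{3/2}K[W]=O(r^{-7/2})$ is integrable. Therefore $|\mathcal M[w]-\mathcal M[W]|\le Cd$, and Lemma 1 gives $cm\le C(\mu+d)$. ∎

### D. Large backgrounds

Now let $\varepsilon=\beta-1>0$ and $\mu\le\frac12$. Both $\varepsilon$ and $1-\alpha$ lie in $(0,2\mu)$, since they are positive and their sum is $\mu\beta$.

Label the sites by $x\in\mathbb Z+\frac12$. Introduce $a_x=\bar w_xw_{x+1}$ and the real-linear operators
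$$(\mathcal D\zeta)_x=\bar\zeta_x+\zeta_{x+1},\qquad (\mathcal Jf)_x=\tfrac12(f_x+\bar f_{x-1}).$$
For nonvanishing $w$, divide Eq. (1) by $w$ and multiply its imaginary part by $\rho/(1-\alpha+\alpha\rho)$. This gives the equivalent equation
$$i\frac{\dot w}{w}+\mathcal Ja-1+\varepsilon(\rho-1)+(1-\alpha)\big[i\partial_\tau\mathcal P(\rho)-\mathcal Q\big]=0, \tag{9}$$
$$\mathcal P(\rho)=\int_1^\rho\frac{(y-1)\,dy}{2y(1-\alpha+\alpha y)},\qquad \mathcal Q=(\rho-1)\Big(\frac{\mathrm{Re}\,\mathcal Ja}{\rho}-1\Big).$$

With $Z=x+i\tau$, the soliton at $\alpha=\beta=1$ and its bond variable are
$$W^*=W_{1,1/2}=\frac{(Z+1)(\bar Z-1)}{Z\bar Z},\qquad A=1-\frac2{Z(Z+1)} .$$
Both are bounded and bounded away from zero on the lattice. Put $w=W^*e^\zeta$ with $\zeta=p+i\theta$. Then $a=Ae^{\mathcal D\zeta}$, and Eq. (9) becomes
$$-\mathcal L\zeta=\mathcal J\big[A(e^{\mathcal D\zeta}-1-\mathcal D\zeta)\big]+i(1-\alpha)\partial_\tau\mathcal P(\rho)+\mathcal N(\zeta), \tag{10}$$
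$$\mathcal L\zeta=i\dot\zeta+\mathcal J(A\mathcal D\zeta)+2\varepsilon p,\qquad \mathcal N(\zeta)=\varepsilon(\rho-1-2p)-(1-\alpha)\mathcal Q .$$

We work with *symmetric* functions. For site functions this means $\zeta_{-x}=\zeta_x$, and for bond functions it means $f_{-1-x}=\bar f_x$. In both cases $\tau\to-\tau$ must act as complex conjugation. Equation (10) respects these conditions.

Let hats denote Fourier transforms, with $(k,\omega)\in[-\pi,\pi]\times\mathbb R$. Put $c_+=1+\cos k+2\varepsilon$ and $c_-=1-\cos k$. Let $X$ be the space of symmetric $\zeta$ with finite norm
$$\|\zeta\|_X=\Big\|\sqrt{\omega^2+c_+}\,|\hat p|+\sqrt{\omega^2+c_-}\,|\hat\theta|\Big\|_{L^2\cap L^4}.$$
The functions $(\omega^2+c_\pm)^{-1/2}$ are uniformly bounded in $L^{4/3}+L^2$, and $\|(\omega^2+c_+)^{-1/2}\|_4\le C\varepsilon^{-1/4}$. Thus $\hat p,\hat\theta\in L^1$, so $\zeta$ is continuous and vanishes at infinity. Moreover,
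$$\|\zeta\|_\infty+\|\dot\zeta\|_2+\|\mathcal D\zeta\|_2+\varepsilon^{1/4}\|p\|_2\le C\|\zeta\|_X. \tag{11}$$
An unsubscripted $\|\cdot\|$ denotes the norm of $L^{4/3}\cap L^2$.

**Lemma 3.** *Let $\varepsilon$ be small, and let $f,g,h$ be symmetric with $g,h$ real. Then $\mathcal L\zeta=\mathcal Jf+i\dot g+h$ has a solution, linear in the data, with*
$$\|\zeta\|_X\le C\big(\|f\|+\|g\|+\|\dot g\|+\varepsilon^{-1/2}\|h\|\big),$$
*where $C$ is independent of $\varepsilon$.*

*Proof. Constant coefficients.* Let $\mathcal L_0$ be $\mathcal L$ with $A$ replaced by 1. For real $R_1,R_2$, the solution of $\mathcal L_0\zeta=R_1+iR_2$ is
$$\hat p=\frac{c_-\hat R_1-i\omega\hat R_2}{\omega^2+c_+c_-},\qquad \hat\theta=\frac{i\omega\hat R_1-c_+\hat R_2}{\omega^2+c_+c_-}.$$
For our data, $|\hat R_1|\le\sqrt{c_+}\,\Xi$ and $|\hat R_2|\le(\sqrt{c_-}+\min(1,|\omega|))\,\Xi$, where
$$\Xi=|\widehat{\mathrm{Re}f}|+|\widehat{\mathrm{Im}f}|+(1+|\omega|)|\hat g|+\varepsilon^{-1/2}|\hat h| .$$
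Using $c_\mp(\omega^2+c_\pm)\le C(\omega^2+c_+c_-)$, we obtain
$$\sqrt{\omega^2+c_+}\,|\hat p|+\sqrt{\omega^2+c_-}\,|\hat\theta|\le C\,\Xi. \tag{12}$$
The Hausdorff–Young inequality gives the lemma for $\mathcal L_0$.

*Compactness.* By Eq. (12), $\mathcal K_\varepsilon=\mathcal D\mathcal L_0^{-1}\mathcal J$ is a matrix Fourier multiplier bounded by $C/(1+|\omega|)$. Its symbol converges almost everywhere, and hence in $L^2$, as $\varepsilon\to0$. Since $A-1\in L^2$, the operators $\mathcal K_\varepsilon(A-1)$ are Hilbert–Schmidt and converge in norm to $\mathcal K_0(A-1)$.

Suppose that $I+\mathcal K_0(A-1)$ is injective on symmetric $L^2$ functions. By the Fredholm alternative, $I+\mathcal K_\varepsilon(A-1)$ is then uniformly invertible for small $\varepsilon$. If $\zeta^0$ is the solution for $\mathcal L_0$, the required solution is
$$\zeta=\zeta^0-\mathcal L_0^{-1}\mathcal J[(A-1)\eta],\qquad \eta=[I+\mathcal K_\varepsilon(A-1)]^{-1}\mathcal D\zeta^0 .$$
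It obeys the estimate because $\|(A-1)\eta\|\le C\|\eta\|_2$.

*Injectivity.* We have $\mathcal D(i\mathcal Jf)_x=\frac i2(f_{x+1}-f_{x-1})$. At $\alpha=\beta=1$ this turns Eq. (9) into the Volterra lattice $\dot a_x=\frac i2a_x(a_{x+1}-a_{x-1})$. Applied to the symbol of $\mathcal K_0$, the same identity shows that any kernel element $\eta$ solves the linearized equation
$$\dot\eta_x=\tfrac i2(A_{x+1}\eta_{x+1}-A_{x-1}\eta_{x-1}). \tag{13}$$
Define
$$\psi_x=\frac{Z+3}{Z+1}\,\eta_{x+1}-(1+A_x)\,\eta_x+\frac{Z-2}{Z}\,\eta_{x-1}.$$
Then Eq. (13) implies $\dot\psi_x=\frac i2(\psi_{x+1}-\psi_{x-1})$. To check this, compare the coefficients of $\eta_{x-2},\dots,\eta_{x+2}$ using
$$A_xA_{x-1}=1-\frac4{Z^2},\qquad A'=\frac{dA}{dZ}=(1-A)\Big(\frac1Z+\frac1{Z+1}\Big).$$
Thus $(i\omega+\sin k)\hat\psi=0$. Since $\psi\in L^2$, it follows that $\psi=0$.

For each $\tau$, the equation $\psi=0$ is a nondegenerate second-order recurrence for $\eta$. One solution is the constant 1. Another is the translation mode $A'/A$, because it is an $L^2$ solution of Eq. (13). Square integrability leaves $\eta=\kappa(\tau)A'/A$, and Eq. (13) makes $\kappa$ constant. Symmetric bond functions are even under $Z\to-1-Z$, whereas $A'/A$ is odd. Hence $\eta=0$. ∎

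**Proposition 2.** *If $\mu$ and $\mu\varepsilon^{-3/4}$ are sufficiently small, Eq. (1) has a rogue wave that tends to 1 at infinity and satisfies*
$$\|w-W^*\|_\infty\le C\mu,\qquad d(w,W^*)\le C\mu\varepsilon^{-1/4}.$$

*Proof.* We first treat the source $h^0=\mathcal N(0)$. It is real and even, with $|h^0|\le C\mu r^{-2}$ and $|\nabla h^0|\le C\mu r^{-3}$. We have $h^0=\mathcal Jf^0$ for
$$f^0_x=2\sum_{l\ge0}(-1)^lh^0_{x+1+l}.$$
The full alternating sum of an even sequence on $\mathbb Z+\frac12$ is zero, so $f^0_{-1-x}=f^0_x$. Pairing consecutive terms gives $|f^0|\le C\mu r^{-2}$ for $x\ge-\frac12$, and hence for all $x$.

The right side of Eq. (10) now has the form required by Lemma 3, with
$$f=f^0+A(e^{\mathcal D\zeta}-1-\mathcal D\zeta),\qquad g=(1-\alpha)\mathcal P(\rho),\qquad h=\mathcal N(\zeta)-\mathcal N(0).$$
This defines a fixed-point map on $X$ whose value at 0 has norm at most $C_1\mu$.

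Consider the ball $\|\zeta\|_X\le2C_1\mu$. By Eq. (11), the quantities $p$, $\rho-1$ and $\mathrm{Re}\,\mathcal Ja/\rho-1$ are bounded there in $L^2\cap L^\infty$, and $\dot\rho$ is bounded in $L^2$. As maps from $X$ to these spaces, each has Lipschitz constant at most $C\varepsilon^{-1/4}$.

Up to bounded smooth factors, each of $\mathcal P$, $\partial_\tau\mathcal P$, $\mathcal Q$ and $\rho-|W^*|^2-2p$ is a sum of products of two such quantities, counting $|W^*|^2-1$ among them. These products lie in $L^1\cap L^2$. In the norm $\|\cdot\|$, therefore, $g$, $\dot g$ and $h$ have Lipschitz constants at most $C\mu\varepsilon^{-1/4}$. The Lipschitz constant of $f$ is at most $C\mu$, since $f-f^0$ is quadratic in $\mathcal D\zeta$.

By Lemma 3, the map has Lipschitz constant at most $C\mu\varepsilon^{-3/4}\le\frac12$, so it has a fixed point in the ball. The resulting $w=W^*e^\zeta$ is continuous and solves Eq. (1), hence is a classical solution. The stated bounds follow from Eq. (11) and $|\nabla\zeta|\le|\mathcal D\zeta|+2|p|$. ∎

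### E. The two-parameter picture

*Proof of Theorem 1.* For fixed $q$ and small $\mu$, $\beta$ stays in a compact subset of $(0,1)$. Proposition 1 then gives $\mu+d\ge c(q)>0$. ∎

*Proof of Theorem 2.* We use $\beta\ge q_0^2/(1+q_0^2)$ and
$$\beta-1=\frac{\mu q^2-1}{1+(1-\mu)q^2}.$$
We choose $C_*$ large, and then $\mu_*$ small enough that $C_*\mu_*^{1/3}\le1$.

In case (a) the denominator is at most $2/\mu$, so $1-\beta\ge\frac12C_*\mu^{4/3}$. Proposition 1 gives $d\ge c\sqrt{C_*/2}\,\mu^{2/3}-\mu>\mu^{2/3}$.

In case (b) the denominator is at most $q^2$, so
$$\varepsilon\ge\mu\Big(1-\frac1{\mu q^2}\Big)\ge\tfrac12C_*\mu^{4/3}.$$
Thus $\mu\varepsilon^{-3/4}$ is small, and Proposition 2 gives a rogue wave with $d(w,W^*)\le CC_*^{-1/4}\mu^{2/3}$. Differentiating Eqs. (3) and (4) in $\beta$ gives $d(W^*,W)+\|W^*-W\|_\infty\le C\varepsilon\le C\mu$. The triangle inequality completes the proof. ∎

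## IV. Conclusions and Future Work

We have shown that at any fixed amplitude, an arbitrarily weak Salerno perturbation removes every rogue wave from a neighborhood of the AL Peregrine soliton, wherever it is centered. The obstruction is its coupling to the stable band of the background. Once that band has closed, the bond-centered soliton survives. Exact non-integrable rogue waves, with peak amplitude $(3+O(\mu))q$, therefore exist for arbitrarily small $\mu$.

Several questions remain. We have not resolved the window $|\mu q^2-1|<C_*\mu^{1/3}$. Nor have we treated the site-centered soliton near the threshold, where its amplitude diverges. The nonexistence results are local: they do not exclude rogue waves far from $W$, or waves with radiation tails that are not square integrable in space-time. In particular, the separate conjecture of Ref. [7] about the DNLS endpoint $\mu=1$ is not decided here, although Lemma 1 gives a necessary condition there for $q<1$. The same lemma could also be used to test the higher-order solutions of Ref. [4].
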